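\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\vs}{\vspace{5mm}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
{\Large\sc Linear syzygies, codimension and local cohomology of linear sections.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vs \noindent {\bf 0.\ Introduction.} \vs

Let $k$ be a field and let $S=k[x_1,\dots,x_n]$, with its standard grading. For a finitely generated graded $S$-module $M$, denote by $t_i(M)$ the largest degree of a minimal $i$-th syzygy of $M$, that is
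\[
t_i(M):=\max\,\{\,j \mid \Tor_i^S(M,k)_j\neq 0\,\}.
\]
A homogeneous ideal $I\subset S$ has property $N_{d,p}$ if $t_i(S/I)\le d-1+i$ for $1\le i\le p$, and it is $d$-regular if these inequalities hold for all $i$. For an ideal generated by quadrics, $N_{2,p}$ says that the first $p$ steps of the minimal free resolution are linear. We are concerned with the following problem: how many linear steps force the whole resolution to be linear? \vs

For the ideal of a {\it reduced} projective scheme $X$ of codimension $c$, the answer is due to D. Eisenbud, M. Green, K. Hulek and S. Popescu: property $N_{2,c}$ implies $2$-regularity. Their proof has two parts. By \cite{EGHP1}, property $N_{2,c}$ implies that $X$ is small, meaning that its finite linear sections are linearly independent. By \cite{EGHP2}, where they are classified, the reduced small schemes are $2$-regular. The second part breaks down in the presence of nilpotents. For instance, the double lines in $\PP^3$ defined by
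\[
(x_1^2,\ x_1x_2,\ x_2^2,\ x_1x_3^a-x_2x_4^a), \qquad a\ge 2,
\]
are small and are not $2$-regular (cf. \cite[section 1]{EGHP2}). To our knowledge, it has remained open whether $N_{2,c}$ implies $2$-regularity for arbitrary schemes. \vs

Our main result, theorem (3.1), is that it does. Over any field, {\it a homogeneous ideal $I$ of height $c$ is $2$-regular if and only if $t_c(S/I)\le c+1$.} The ideal need not be radical, unmixed or saturated, and the number $c$ cannot be lowered. \vs

The non-reduced case contains a problem on arbitrary matrices of linear forms, because the cokernel of such a matrix with $c$ rows occurs, up to a shift, as the nilradical of a ring defined by a quadratic ideal of height $c$. We solve this problem as well: {\it if a graded module is generated by $c$ elements of the same degree and its resolution is linear for $c$ steps, then its resolution is linear.} The bound is sharp, and it involves neither the number of variables nor the number of relations. In the language of differential equations, the symbol of a first order system in $c$ unknown functions is involutive as soon as it is $c$-acyclic. \vs

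In section 1 we study the $\mm$-torsion of the general linear sections of a module, where $\mm=(x_1,\dots,x_n)$. A torsion element of degree $e+1$ lifts to the local hypercohomology of the restricted free resolution. It also survives on a special linear section, which has no more than $\dim_k M_e$ variables. On this second section the hypercohomology is controlled by a single early term of the resolution, and this forces the element to vanish (proposition 1.2). \vs

In section 2 we deduce a criterion which bounds the regularity of a module in terms of its first syzygies and of the Hilbert function of a submodule (theorem 2.1). The statement on matrices of linear forms is a particular case. In section 3 we apply the criterion to ideals, taking as submodule the one defined by a minimal prime. No classification of schemes is needed. We also give a version for ideals generated in higher degree, where the height alone is no longer sufficient. \vs

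All modules will be graded and, except for local cohomology modules and terms of \v{C}ech complexes, finitely generated. We agree that $t_i(M)=-\infty$ if $\Tor_i^S(M,k)=0$, and that the zero module has projective dimension $-\infty$. We will use both descriptions of the Castelnuovo--Mumford regularity given in \cite{EG},
\[
\reg M=\max_i\,\{t_i(M)-i\}=\max\,\{\,j+q \mid H^q_{\mm}(M)_j\neq 0\,\}.
\]
Graded Betti numbers, Hilbert functions and heights do not change under extension of the base field, so in the proofs we assume that $k$ is algebraically closed. For standard facts of commutative algebra we refer to \cite{BH}. \vs

The restriction of a partly linear resolution to a linear subspace, and the comparison of the two associated spectral sequences, are techniques of \cite{EGHP1} and of D. Eisenbud, C. Huneke and B. Ulrich (\cite{EHU}). They are applied there when the higher $\Tor$ modules have dimension at most one. The special sections that we need satisfy no such condition, and this is the reason for working with two nested sections. A different approach to property $N_{2,p}$, based on inner projections, has been developed by K. Han and S. Kwak in \cite{HK}. \vs
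\vs

\noindent {\bf 1.\ Torsion in linear sections.} \vs

Let $M$ be an $S$-module and let $F_{\bullet}$ be its minimal free resolution. Given a vector subspace $\Theta\subseteq S_1$ of codimension $q$, the ring $S_{\Theta}:=S/\Theta S$ is a polynomial ring in $q$ variables. Let $C^{\bullet}$ be the \v{C}ech complex
\[
0\to S\to \textstyle\bigoplus_i S_{x_i}\to \dots \to S_{x_1\cdots x_n}\to 0,
\]
with $C^0=S$. We consider the bounded double complex
\[
D_{\Theta}^{a,-b}:=C^a\otimes_S F_b\otimes_S S_{\Theta}, \qquad a,b\ge 0,
\]
whose term $D_{\Theta}^{a,-b}$ has total degree $a-b$. \vs

\noindent {\bf Definition:} We set $T_{\Theta}(M):=H^0(\Tot D_{\Theta})$. The projection of $\Tot D_{\Theta}$ onto the column $a=0$ is a morphism of complexes, and we denote by
\[
\varepsilon_{\Theta}:T_{\Theta}(M)\longrightarrow H_0(F_{\bullet}\otimes_S S_{\Theta})=M/\Theta M
\]
the graded morphism that it induces. \vs

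If $\Theta\subseteq\Theta'$, the surjection $S_{\Theta}\to S_{\Theta'}$ gives a morphism of double complexes $D_{\Theta}\to D_{\Theta'}$, hence a commutative square of graded morphisms
\begin{equation}\label{square}
\begin{array}{ccc}
T_{\Theta}(M) & \stackrel{\varepsilon_{\Theta}}{\longrightarrow} & M/\Theta M\\[1mm]
\downarrow & & \downarrow\\[1mm]
T_{\Theta'}(M) & \stackrel{\varepsilon_{\Theta'}}{\longrightarrow} & M/\Theta' M.
\end{array}
\end{equation}

\vs\noindent (1.1) {\bf Lemma:} {\it Let $\Theta\subseteq S_1$ be a subspace of codimension $q$. Then:
\begin{enumerate}
\item $T_{\Theta}(M)_j=0$ for all $j>t_q(M)-q$.
\item If $\Tor_b^S(M,S_{\Theta})$ has finite length for all $b>0$, the image of $\varepsilon_{\Theta}$ is $H^0_{\mm}(M/\Theta M)$.
\end{enumerate}}

\noindent {\it Proof of i):} Take first the cohomology of $D_{\Theta}$ in the \v{C}ech direction. The module $F_b\otimes S_{\Theta}$ is free over $S_{\Theta}$, so $H^a_{\mm}(F_b\otimes S_{\Theta})=0$ for $a\neq q$. In total degree zero only $b=q$ contributes, and therefore $T_{\Theta}(M)$ is a subquotient of $H^q_{\mm}(F_q\otimes S_{\Theta})$. This is a direct sum of modules $H^q_{\mm}(S_{\Theta})(-s)$ with $s\le t_q(M)$, and $H^q_{\mm}(S_{\Theta})$ vanishes in degrees greater than $-q$. \vs

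\noindent {\it Proof of ii):} The modules $C^a$ are flat, so the filtration of $D_{\Theta}$ by columns gives a spectral sequence
\[
E_2^{a,-b}=H^a_{\mm}(\Tor_b^S(M,S_{\Theta}))\ \Rightarrow\ H^{a-b}(\Tot D_{\Theta}).
\]
The image of $\varepsilon_{\Theta}$ is the submodule $E_{\infty}^{0,0}$ of $E_1^{0,0}=M/\Theta M$. For $r\ge 2$, the differential starting at $E_r^{0,0}$ takes values in a subquotient of $H^r_{\mm}(\Tor_{r-1}^S(M,S_{\Theta}))$. This module is zero, because a module of finite length has no higher local cohomology. Thus $E_{\infty}^{0,0}=E_2^{0,0}=H^0_{\mm}(M/\Theta M)$. $\square$ \vs

Part i) holds for every subspace $\Theta$, whereas part ii) will be used for general ones. Recall that a sequence $\theta_1,\dots,\theta_s$ of linearly independent linear forms is {\it filter-regular} on $M$ if, for $0\le j<s$, the form $\theta_{j+1}$ lies in no associated prime of $M/(\theta_1,\dots,\theta_j)M$ different from $\mm$. Each of these primes meets $S_1$ in a proper subspace. Since $k$ is infinite, there is a basis of $S_1$ which is filter-regular on any given finite set of modules. \vs

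If $\Theta$ is spanned by a filter-regular sequence on $M$, the hypothesis of (1.1, ii) is satisfied. Indeed, $\Tor^S_{\bullet}(M,S_{\Theta})$ is the Koszul homology of the sequence. After localizing at a homogeneous prime $\p\neq\mm$, either some $\theta_j$ becomes a unit, or each $\theta_{j+1}$ is a nonzerodivisor on $M_{\p}/(\theta_1,\dots,\theta_j)M_{\p}$. In both cases the higher Koszul homology vanishes at $\p$. \vs

\noindent (1.2) {\bf Proposition:} {\it Let $\Theta\subseteq S_1$ be a subspace of codimension $q$, spanned by a filter-regular sequence on $M$. Let $e$ and $p$ be integers such that
\[
\min\,\{\,q,\ \dim_k M_e\,\}\le p\le q \qquad \mbox{and} \qquad t_p(M)\le e+p.
\]
Then $H^0_{\mm}(M/\Theta M)_{e+1}=0$.} \vs

\noindent {\it Proof:} Suppose that $z\in H^0_{\mm}(M/\Theta M)_{e+1}$ is not zero. Choose a $k$-linear form $\varphi$ on $(M/\Theta M)_{e+1}$ with $\varphi(z)\neq 0$, and regard it as a form on $M_{e+1}$ which vanishes on $\Theta M_e$. Let $\Xi$ be the kernel of the linear map
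\[
S_1\longrightarrow \Hom_k(M_e,k), \qquad \ell\longmapsto (\,u\mapsto\varphi(\ell u)\,).
\]
The subspace $\Xi$ contains $\Theta$, so its codimension in $S_1$ is at most $q$. This codimension is also at most $\dim_k M_e$, and hence it is at most $p$. As $p\le q$, there is a subspace $\Theta'$ of codimension exactly $p$ with
\[
\Theta\subseteq\Theta'\subseteq\Xi .
\]
The form $\varphi$ vanishes on $(\Theta'M)_{e+1}=\Theta'M_e$. Consequently, the image of $z$ in $M/\Theta'M$ is not zero. \vs

By (1.1, ii) there is $\zeta\in T_{\Theta}(M)_{e+1}$ with $\varepsilon_{\Theta}(\zeta)=z$. By (1.1, i), applied to $\Theta'$, we have $T_{\Theta'}(M)_{e+1}=0$, because $e+1>t_p(M)-p$. The square (\ref{square}) shows then that $z$ maps to zero in $M/\Theta'M$, a contradiction. $\square$ \vs
\vs

\noindent {\bf 2.\ A criterion for regularity.} \vs

Proposition (1.2) concerns only one degree. The next lemma shows that this is enough. It is a variant for modules of the criterion of D. Bayer and M. Stillman (\cite{BS}), and we include its proof. \vs

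\noindent {\bf Lemma:} {\it Let $M$ be generated in degrees at most $e$, and let $\theta_1,\dots,\theta_n$ be a basis of $S_1$ which is filter-regular on $M$. Set $M^{(j)}:=M/(\theta_1,\dots,\theta_j)M$. If $H^0_{\mm}(M^{(j)})_{e+1}=0$ for $0\le j<n$, then $\reg M\le e$.} \vs

\noindent {\it Proof:} We prove that $\reg M^{(j)}\le e$ by descending induction on $j$. For $j=n$ this holds because $M^{(n)}=M/\mm M$. Let $j<n$, and put
\[
N=H^0_{\mm}(M^{(j)}), \qquad Q=M^{(j)}/N, \qquad \theta=\theta_{j+1}.
\]
The module $Q/\theta Q$ is the quotient of $M^{(j+1)}$ by a submodule of finite length. Hence the maps $H^q_{\mm}(M^{(j+1)})\to H^q_{\mm}(Q/\theta Q)$ are surjective for all $q$, and $\reg Q/\theta Q\le e$ by induction. The form $\theta$ is a nonzerodivisor on $Q$, so $\reg Q=\reg Q/\theta Q\le e$. In particular $t_1(Q)\le e+1$, and the exact sequence
\[
\Tor_1^S(Q,k)\longrightarrow N/\mm N\longrightarrow M^{(j)}/\mm M^{(j)}
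\]
shows that $N$ is generated in degrees at most $e+1$. Since $N_{e+1}=0$, we get $N_s=0$ for all $s>e$. Finally, $H^q_{\mm}(M^{(j)})=H^q_{\mm}(Q)$ for $q>0$, so $\reg M^{(j)}\le e$. $\square$ \vs

We can now prove the criterion. \vs

\noindent (2.1) {\bf Theorem:} {\it Let $M$ be an $S$-module and let $e$ and $p\ge 0$ be integers. Assume that:
\begin{enumerate}
\item $t_i(M)\le e+i$ for $0\le i\le p$.
\item There is a graded submodule $M'\subseteq M$ such that
\[
\dim_k M'_e\le p \qquad \mbox{and} \qquad \pd_S(M/M')\le p.
\]
\end{enumerate}
Then $\reg M\le e$, that is, $t_i(M)\le e+i$ for all $i$.} \vs

\noindent {\it Proof:} If $p\ge n$ there is nothing to prove, so let $p<n$. Set $M''=M/M'$ and choose a basis $\theta_1,\dots,\theta_n$ of $S_1$ which is filter-regular on $M$, $M'$ and $M''$. Fix $0\le j<n$, let $\Theta$ be the span of $\theta_1,\dots,\theta_j$ and put $q=n-j$. In view of the lemma, it suffices to show that $H^0_{\mm}(M/\Theta M)_{e+1}=0$. \vs

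If $q\le p$, then $t_q(M)\le e+q$ by i). The vanishing follows from proposition (1.2), with $q$ in the role of $p$. \vs

Assume now that $q>p$. If $M''\neq 0$, the Auslander--Buchsbaum formula gives $\depth M''\ge n-p>j$. On a module of positive depth a filter-regular form is a nonzerodivisor, and dividing by it lowers the depth by one. So $\theta_1,\dots,\theta_j$ is a regular sequence on $M''$, and $M''/\Theta M''$ has positive depth. Whether $M''$ is zero or not, we obtain
\[
\Tor_1^S(M'',S_{\Theta})=0 \qquad \mbox{and} \qquad H^0_{\mm}(M''/\Theta M'')=0.
\]
By the first equality the sequence
\[
0\to M'/\Theta M'\to M/\Theta M\to M''/\Theta M''\to 0
\]
is exact, and by the second one $H^0_{\mm}(M/\Theta M)=H^0_{\mm}(M'/\Theta M')$. \vs

Since $\Tor_{p+1}^S(M'',k)=0$, the map $\Tor_p^S(M',k)\to\Tor_p^S(M,k)$ is injective, and so $t_p(M')\le e+p$. We also have $\dim_k M'_e\le p<q$. Thus proposition (1.2) applies to $M'$ and gives $H^0_{\mm}(M'/\Theta M')_{e+1}=0$. $\square$ \vs

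\noindent (2.2) {\bf Corollary:} {\it Let $M$ be a non-zero $S$-module.
\begin{enumerate}
\item If $M$ is generated by $c$ elements of degree zero and $t_i(M)\le i$ for $1\le i\le c$, then the minimal free resolution of $M$ is linear.
\item If $\dim_k M_j\le c$ for all $j$, then $\reg M=\max_{\,0\le i\le c}\,\{t_i(M)-i\}$.
\end{enumerate}}

\noindent {\it Proof:} Apply (2.1) with $M'=M$ and $p=c$. In i) take $e=0$, and in ii) take for $e$ the maximum in the statement. $\square$ \vs

\noindent (2.3) {\it Remarks:} i) The number $c$ in (2.2, i) is optimal. Let $n=c$ and let $M$ be the graded $k$-dual of $S/\mm^2$, shifted so that $\dim_k M_0=c$ and $\dim_k M_1=1$. The free modules in the resolution of $S/\mm^2$ are generated in degrees $0,2,3,\dots,c+1$. By duality, those in the resolution of $M$ are generated in degrees $0,1,\dots,c-1,c+1$. \vs

ii) Suppose that no non-zero element of $M_0$ is annihilated by a non-zero linear form. Then the linear strand of $M$ has length less than $c$, by M. Green's linear syzygy theorem (\cite{Gr}), and (2.2, i) follows from this. For general $M$ the linear strand can have any length up to $n$. \vs

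iii) Let $\mathcal F$ be a coherent sheaf on $\PP^{n-1}$ and set $M=\bigoplus_{j\ge 0}H^0(\mathcal F(j))$. If $H^q(\mathcal F(-q))\neq 0$ for some $q>0$, then $\reg M>0$. Theorem (2.1) is then a non-vanishing statement: there are $j\ge 1$ and $i\le h^0(\mathcal F)$ such that the Koszul cohomology group $\Tor_i^S(M,k)_{i+j}$ is not zero. \vs

iv) Assume that $k$ has characteristic zero. The symbol of a first order system of differential equations in $n$ variables and $c$ unknown functions is a subspace $g_1\subseteq (S_1\otimes W)^{\ast}$, where $\dim_k W=c$. Let $M$ be the quotient of $S\otimes W$ by the submodule generated by $g_1^{\perp}$. The prolongations of the symbol are the spaces $g_j=M_j^{\ast}$, and the Spencer cohomology group $H^{j,i}$ is dual to $\Tor_i^S(M,k)_{i+j}$. By a theorem of J.-P. Serre (see the appendix of \cite{GS}), the symbol is involutive if and only if $H^{j,i}=0$ for all $j\ge 1$ and all $i$. Corollary (2.2) shows that it is enough to check this for $i\le c$. \vs
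\vs

\noindent {\bf 3.\ Linear syzygies and codimension.} \vs

For $M=S/I$ and $e=1$, the choice $M'=M$ in theorem (2.1) is of no use, since $\dim_k M_1=n$ when $I$ contains no linear form. We will take instead $M'=\p/I$, where $\p$ is a minimal prime of $I$ of least height. \vs

\noindent (3.1) {\bf Theorem:} {\it Let $k$ be any field and let $I\subset S$ be a proper homogeneous ideal of height $c$. The following conditions are equivalent:
\begin{enumerate}
\item $t_c(S/I)\le c+1$.
\item $I$ has property $N_{2,c}$.
\item $I$ is $2$-regular.
\end{enumerate}
In particular, if $I$ is generated by quadrics and its resolution is linear for $c$ steps, then its resolution is linear.} \vs

\noindent {\it Proof:} Clearly iii) implies i). \vs

That i) implies ii) is well known, and we recall the argument. Let $F_{\bullet}$ be the minimal free resolution of $S/I$ and let $1\le i\le c$. Since $\Ext_S^{i-1}(S/I,S)=0$, the kernel of $F_{i-1}^{\ast}\to F_i^{\ast}$ is contained in $\mm F_{i-1}^{\ast}$. A basis element of $F_{i-1}^{\ast}$ of degree $-t_{i-1}(S/I)$ has therefore a non-zero image in $\mm F_i^{\ast}$, which gives $t_{i-1}(S/I)<t_i(S/I)$. Starting from $t_c(S/I)\le c+1$, we get $t_i(S/I)\le i+1$ for all $i\le c$. \vs

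Assume ii). If $c=n$, then iii) holds by Hilbert's syzygy theorem, so let $c<n$. Let $\p\supseteq I$ be a minimal prime of height $c$. It is homogeneous, and $l:=\dim_k\p_1$ is at most $c$. \vs

\noindent {\bf Claim:} The ring $S/\p$ is Cohen--Macaulay. \vs

\noindent {\it Proof of the claim:} Let $\theta_1,\dots,\theta_{n-c}$ be filter-regular on $S/I$, and let $\Theta$ be their span. A filter-regular form lowers by one the dimension of a module of positive dimension, so $S/(I+\Theta S)$ has finite length. Apply proposition (1.2) to $M=S/I$, with $e=1$ and $p=q=c$. It shows that $S/(I+\Theta S)$ vanishes in degree two, whence
\[
\mm^2\subseteq I+\Theta S\subseteq \p+\Theta S.
\]
Thus $\theta_1,\dots,\theta_{n-c}$ is a system of parameters of $S/\p$. In particular these forms are linearly independent modulo $\p_1$, and
\[
\dim_k S/(\p+\Theta S)=1+(n-l)-(n-c)=1+c-l.
\]
The prime $\p$ defines an integral projective variety of codimension $c-l$ in its linear span. As $k$ is algebraically closed, the degree of this variety is at least $1+c-l$ (\cite[Corollary 18.12]{Ha}). On the other hand, the degree is the multiplicity of $S/\p$ with respect to the linear system of parameters $\theta_1,\dots,\theta_{n-c}$. It is therefore at most $\dim_k S/(\p+\Theta S)$, with equality if and only if $S/\p$ is Cohen--Macaulay (\cite[section 4.7]{BH}). So equality holds, and the claim is proved. \vs

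By the claim, $\pd_S(S/\p)=c$. Moreover $\dim_k(\p/I)_1\le l\le c$. The hypotheses of theorem (2.1) are then satisfied by
\[
M=S/I, \qquad M'=\p/I, \qquad e=1, \qquad p=c,
\]
and we conclude that $\reg S/I\le 1$, which is iii). $\square$ \vs

\noindent (3.2) {\it Remarks:} i) For $c\ge 2$, property $N_{2,c-1}$ is not sufficient. Let $n=c$ and
\[
I_c=(\,x_ax_b,\ x_a^2-x_b^2 \ \mid\ 1\le a<b\le c\,).
\]
The ring $S/I_c$ is Gorenstein with Hilbert function $(1,c,1)$, so $I_c$ is not $2$-regular. The space $\Tor_i^S(S/I_c,k)_j$ is dual to $\Tor_{c-i}^S(S/I_c,k)_{c+2-j}$. As $I_c\subseteq\mm^2$, the latter is zero if $i<c$ and $j\ge i+2$. Hence $I_c$ has property $N_{2,c-1}$. \vs

ii) Theorem (3.1) contains (2.2, i) as the special case of schemes supported on a linear subspace. Let $N$ be the cokernel of a matrix $(\ell_{ab})$ of linear forms in $A=k[y_1,\dots,y_m]$ with $c$ rows, the generators of $N$ having degree zero. In $S=A[w_1,\dots,w_c]$, consider the ideals of height $c$
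\[
\p=(w_1,\dots,w_c), \qquad I=\p^2+\big(\,\textstyle\sum_a \ell_{ab}\,w_a\,\big)_b\, .
\]
Then $\p/I\cong N(-1)$, with the $w_a$ acting as zero. Since $S/\p$ has a linear resolution, for $j\ge 1$ one has
\[
\Tor_i^S(S/I,k)_{i+1+j}\ \cong\ \Tor_i^S(\p/I,k)_{i+1+j}\ \cong\ \bigoplus_{s=0}^{i}\ \Tor_s^A(N,k)_{s+j}\otimes_k\Lambda^{i-s}k^c.
\]
So $I$ has property $N_{2,p}$ exactly when the resolution of $N$ is linear for $p$ steps. \vs

In higher degree, theorem (2.1) gives the following statement. \vs

\noindent (3.3) {\bf Corollary:} {\it Let $I\subseteq J$ be proper homogeneous ideals of $S$, let $d\ge 2$, and set
\[
p=\max\,\{\,\pd_S(S/J),\ \dim_k(J/I)_{d-1}\,\}.
\]
If $I$ has property $N_{d,p}$, then $I$ is $d$-regular.} \vs

\noindent {\it Proof:} Apply (2.1) with $M=S/I$, $M'=J/I$ and $e=d-1$. $\square$ \vs

\noindent (3.4) {\it Remark:} For $d\ge 3$ the second term in the maximum cannot be dropped, and no function of the height can take the place of $p$. With $I_c$ as in (3.2, i), let $I$ be the ideal generated by $x_0^{d-2}I_c$ in $k[x_0,x_1,\dots,x_c]$. It has height one and is contained in $J=(x_0)$. As a module it is a shift of the extension of $I_c$, so it has property $N_{d,c-1}$ and is not $d$-regular, and $c$ can be taken arbitrarily large. Thus theorem (3.1) is specific to quadrics. \vs

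\begin{footnotesize}
\begin{thebibliography}{EGHP2}

\bibitem[BS]{BS} D. Bayer, M. Stillman, {\it A criterion for detecting $m$-regularity}, Invent. Math. {\bf 87} (1987), 1--11.

\bibitem[BH]{BH} W. Bruns, J. Herzog, {\it Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1998.

\bibitem[EG]{EG} D. Eisenbud, S. Goto, {\it Linear free resolutions and minimal multiplicity}, J. Algebra {\bf 88} (1984), 89--133.

\bibitem[EGHP1]{EGHP1} D. Eisenbud, M. Green, K. Hulek, S. Popescu, {\it Restricting linear syzygies: algebra and geometry}, Compos. Math. {\bf 141} (2005), 1460--1478.

\bibitem[EGHP2]{EGHP2} D. Eisenbud, M. Green, K. Hulek, S. Popescu, {\it Small schemes and varieties of minimal degree}, Amer. J. Math. {\bf 128} (2006), 1363--1389.

\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke, B. Ulrich, {\it The regularity of Tor and graded Betti numbers}, Amer. J. Math. {\bf 128} (2006), 573--605.

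\bibitem[Gr]{Gr} M. Green, {\it The Eisenbud--Koh--Stillman conjecture on linear syzygies}, Invent. Math. {\bf 136} (1999), 411--418.

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, {\it An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. {\bf 70} (1964), 16--47.

\bibitem[HK]{HK} K. Han, S. Kwak, {\it Analysis on some infinite modules, inner projection, and applications}, Trans. Amer. Math. Soc. {\bf 364} (2012), 5791--5812.

\bibitem[Ha]{Ha} J. Harris, {\it Algebraic geometry. A first course}, Graduate Texts in Mathematics {\bf 133}, Springer, 1992.

\end{thebibliography}
\end{footnotesize}

\end{document}
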